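\documentclass[12pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{titlepage}

\hfill Claude. Autonomous unpublished manuscript

\vspace{.5in}

\begin{center}
{\Large \bf The free energy of ${\cal N}=4$ supersymmetric Yang-Mills
at finite temperature to order $\lambda^3\log\lambda$}
\end{center}

\vfill
\begin{abstract}
The weak-coupling expansion of the free energy of ${\cal N}=4$
supersymmetric $SU(N)$ Yang-Mills has been carried to order
$\lambda^{5/2}$ in the 't~Hooft coupling. We compute the next term, of
order $\lambda^3\log\lambda$, which is the last one before
non-perturbative effects enter. With $x=\lambda/\pi^2$, its contribution
to ${\cal F}/{\cal F}_{\rm ideal}$ is
\[
\Big(-\frac{2795}{1024}+\frac{12445\,\pi^2}{65536}-\frac{\log2}{8}\Big)
\,x^3\log x
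\]
for every $N$. The main step is to find the four-loop divergence of the
vacuum energy of 3 dimensional Yang-Mills theory with any number of
adjoint scalars and a commutator potential. We also obtain the
coefficient of $\lambda^{7/2}\log\lambda$, and we revise the algebraic
constants at orders $\lambda^2$ and $\lambda^{5/2}$.
\end{abstract}
\vfill

\end{titlepage}

The thermodynamics of ${\cal N}=4$ supersymmetric $SU(N)$ Yang-Mills
(SYM) can be studied analytically at both weak and strong coupling. By
conformal invariance the free energy density is
${\cal F}={\cal F}_{\rm ideal}f(\lambda)$, where $\lambda=g^2N$,
${\cal F}_{\rm ideal}=-\pi^2d_AT^4/6$ and $d_A=N^2-1$. At large $N$ and
large $\lambda$, the black 3-brane gives~\cite{GKT}
\begin{equation}
f(\lambda)=\frac34+\frac{45\,\zeta(3)}{32}\,\lambda^{-3/2}+\cdots .
\end{equation}
At small $\lambda$, the first correction to $f=1$ was found
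in~\cite{FT} and the term of order $\lambda^{3/2}$ in~\cite{VKR,NT}.
Nieto and Tytgat~\cite{NT} obtained it from two 3 dimensional effective
theories, a method designed to reach higher orders. The order $\lambda^2$
was computed in~\cite{DST,ADST}, and Carrington, Kunstatter and
Tantary~\cite{CKT} have recently reached order $\lambda^{5/2}$.

The constant at order $\lambda^3$ is not perturbative~\cite{Linde}, but
the logarithm that accompanies it is~\cite{BN}. In QCD it was determined
by Kajantie, Laine, Rummukainen and Schr\"oder~\cite{KLRS1,KLRS2}. In this
note we follow their strategy to determine it in SYM, together with the
next logarithm, $\lambda^{7/2}\log\lambda$. Their four-loop calculation
covers one adjoint scalar, whereas SYM requires seven that interact with
one another. We will see that the four-loop divergence is a cubic
polynomial in the number of scalars. We compute its two highest
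coefficients, and their results then fix the other two.

\bigskip

As in~\cite{NT,BN}, we write ${\cal F}=T(f_E+f_M+f_G)$, where the three
terms come from the scales $T$, $gT$ and $g^2T$. The non-static modes
produce $f_E$ and the parameters of electrostatic SYM (ESYM),
\begin{equation}
{\cal L}_{\rm ESYM}=\tfrac14(G_{ij}^a)^2+\tfrac12(D_i\phi_I^a)^2
+\tfrac12m_I^2(\phi_I^a)^2
+\tfrac14g_E^2\,(f^{abc}\phi_I^b\phi_J^c)^2+\delta V+\cdots .
\label{ESYM}
\end{equation}
The flavor index runs over $I=1,\ldots,n$. In SYM $n=7$: the $\phi_I$ are
$A_0$, with mass $m_E$, and six scalars $\Phi$, with mass $m_S$. The term
$\delta V$ is a quartic potential of order $g^4T$. Integrating out the
$\phi_I$ produces $f_M$ and leaves a pure gauge theory (MSYM) with
coupling $g_M$ and vacuum energy $f_G$. We work in $d=3-2\epsilon$ space
dimensions and abbreviate
\begin{equation}
x=\frac{\lambda}{\pi^2},\qquad \kappa=Ng_E^2,\qquad \kappa_M=Ng_M^2,
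\qquad \ell=\frac1{16\pi^2}.
\end{equation}

All logarithms of $\lambda$ come from the running of these theories.
Among the super-renormalizable couplings of ESYM, only the masses and
$f_E$ depend on the minimal subtraction scale $\Lambda$. For a quartic
potential $h_{ABCD}\phi_A\phi_B\phi_C\phi_D/4!$, with $A=(I,a)$,
\begin{equation}
\Lambda\frac{dm^2_{AB}}{d\Lambda}=\ell\Big[\tfrac16h_{ACDE}h_{BCDE}
-\kappa\,h_{ABCC}+\tfrac12(n-1)\kappa^2\delta_{AB}\Big].
\label{RGm}
\end{equation}
This is the standard two-loop result~\cite{FKRS,KLRS2}. The $n$
dependence of its last term is given by the seagull diagram with the
expectation value $\av{A^2}$ of~(\ref{cond}) below. The commutator
potential has
\begin{equation}
h_{ABCC}=2(n-1)\kappa\,\delta_{AB},\qquad
h_{ACDE}h_{BCDE}=9(n-1)\kappa^2\delta_{AB}.
\label{hh}
\end{equation}
The three terms of~(\ref{RGm}) then cancel for every $n$, as was also
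found in~\cite{TD}. The masses run only through $\delta V$.

The vacuum counterterm is a polynomial of dimension 3 in $m_I^2$ and the
couplings. Its mass-dependent part is the pole of the two-loop term
of~\cite{ADST}
\begin{equation}
\frac{f_M}{d_A}=-\sum_I\frac{m_I^3}{12\pi}
+\ell\kappa\sum_Im_I^2\Big(\frac1{4\epsilon}+\frac34
+\log\frac{\Lambda}{2m_I}\Big)
+\frac{\ell\kappa}4\sum_{I\ne J}m_Im_J+\cdots .
\label{fM2}
\end{equation}
The remaining part arises at four loops and does not depend on the
masses. For $\delta V=0$ we write the ultraviolet pole of the four-loop
vacuum energy as
\begin{equation}
-d_A\,\kappa^3\,c(n)\,\omega,\qquad \omega\equiv\frac{\ell^2}{8\epsilon}.
\label{cdef}
\end{equation}
Then $\Lambda\,df_E/d\Lambda=-d_A[\ell\kappa\sum m_I^2-\ell^2\kappa^3c(n)]$.
MSYM is the case $n=0$, so
$f_G=-d_A\ell^2\kappa_M^3[c(0)\log(\Lambda/\kappa_M)+{\rm const}]$.

At $\Lambda=T$, both $f_E$ and the parameters of ESYM are power series in
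$\lambda$. We run them down to $\Lambda=m_S$, where the diagrams for $f_M$
contain no large logarithm. The logarithmic terms of ${\cal F}/(Td_A)$ are
therefore
\begin{equation}
\Big[\ell\kappa\sum_Im_I^2-\ell^2\kappa^3c(7)
+\sum_I\frac{m_I}{8\pi}\Lambda\frac{dm_I^2}{d\Lambda}\Big]\log\frac T{m_S}
-\ell^2\kappa_M^3\,c(0)\log\frac{m_S}{\kappa}.
\label{logs}
\end{equation}
This holds through order $\lambda^{7/2}\log\lambda$. The operators omitted
from~(\ref{ESYM}) first contribute at order $\lambda^{7/2}$, through
one-loop diagrams, which have no logarithmic divergence in 3 dimensions.
The higher operators of MSYM first contribute at order $\lambda^{9/2}$.

\bigskip

We now match the parameters. We regard SYM as 10 dimensional
super-Yang-Mills with momenta restricted to $d+1$ dimensions. This is
regularization by dimensional reduction~\cite{Siegel}, and it defines our
$\lambda$. Strictly, ESYM then has $6+2\epsilon$ scalars of mass $m_S$.
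Its poles are simple at the orders considered, so the extra $2\epsilon$
scalars change finite parts only and do not affect~(\ref{logs}).

We use the background Feynman gauge, as was done for QCD in~\cite{LS}.
Let $I_k$ be the bosonic minus the fermionic sum-integral of $1/(Q^2)^k$.
The two that we need are finite at $d=3$:
\begin{equation}
I_1=\frac{T^2}8,\qquad I_2=-\frac{\log2}{4\pi^2}.
\end{equation}
The one-loop action is $4\,\Tr\log(-D_MD_M)$, taken as bosons minus
fermions, plus spin terms that begin with $-\lambda I_2(F^a_{MN})^2$. Here
$M,N$ are 10 dimensional indices, and $\mu,\nu$ will be 4 dimensional.
Integration by parts turns $Q_0^2/(Q^2)^{k+1}$ into
$(1-\frac d{2k})/(Q^2)^k$. Hence at $d=3$ the terms $Q_0^2/Q^6$ and
$Q_0^4/Q^8$ give $I_2/4$ and $I_2/8$, which are their $O(4)$ averages. The
operators of dimension four thus appear in covariant form:
\begin{align}
\delta{\cal L}={}&4\lambda I_1\big[(d-1)(A_0^a)^2+(\Phi_I^a)^2\big]
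\nonumber\\
&-\lambda I_2(F_{MN}^a)^2+\tfrac13\lambda I_2(F_{\mu\nu}^a)^2
-2g^4I_2\,\tr(\Phi_I\Phi_I)^2 ,
\label{oneloop}
\end{align}
with the trace in the adjoint representation. The kinetic terms of $A_i$
and $A_0$ are multiplied by $Z_A=1-\frac83\lambda I_2$, and that of $\Phi$
by $Z_S=1-4\lambda I_2$.

The two-loop self-energies at zero momentum follow from the effective
potential for a constant background $a_M=gA_M$ in the Cartan subalgebra,
a device familiar from Polyakov loop potentials~\cite{KA}. The background
only shifts the 10 dimensional momentum of a line of weight $\alpha$ to
$Q+\alpha\cdot a$. The shifted momenta are conserved at the vertices,
which is all that is needed to cancel the numerators of the two-loop
vacuum diagrams against propagators. Let $b$ and $\tilde b$ be the bosonic
and fermionic tadpoles. The four-gluon, three-gluon and ghost diagrams
give $bb$ with weights $\frac{90}4$, $-\frac{27}4$ and $\frac14$, and the
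fermion diagram gives $16(\tilde b\tilde b-2b\tilde b)$. Their sum is
\begin{equation}
V_2=16g^2\sum_{\alpha\beta\gamma}|f^{\alpha\beta\gamma}|^2
I_1(\alpha)I_1(\beta),
\end{equation}
where, in strict perturbation theory,
\[
I_1(\alpha)=I_1+I_2\big[(3-d)(\alpha\cdot a_0)^2
-(\alpha\cdot a_\Phi)^2\big]+O(a^4).
\]
The two-loop self-energy is therefore $-64\lambda^2I_1I_2$ for $\Phi$,
and it vanishes at $d=3$ for $A_0$. Dividing by $Z_A$ and $Z_S$, we obtain
\begin{align}
\kappa&=\lambda T\,\big(1-\tfrac23x\log2\big),\nonumber\\
m_E^2&=2\lambda T^2\big(1-\tfrac23x\log2\big),\qquad
m_S^2=\lambda T^2\big(1+x\log2\big).
\label{params}
\end{align}
As a check, the same steps in pure Yang-Mills multiply the one-loop
$m_E^2$ by $1+\lambda b_2[7-d-(d-1)(4-d)/6]$, where $b_2$ is the bosonic
part of $I_2$. The bracket is $\frac{11}3+\frac53\epsilon$, which
reproduces the known two-loop mass~\cite{BN}.

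After rescaling the fields in~(\ref{oneloop}), the $A_0^2\Phi^2$ coupling
equals $g_E^2$, and
\begin{equation}
\delta V=\tfrac13\lambda I_2\,g_E^2(f^{abc}\Phi_I^b\Phi_J^c)^2
-2g^4TI_2\,\tr(\Phi_I\Phi_I)^2 .
\end{equation}
So $m_E$ does not run at first order in $\delta V$. By~(\ref{hh}) with
$n=6$, the first term contributes
$\frac43\lambda I_2(15-10)\kappa^2$ to the bracket in~(\ref{RGm}). The
vertex $h'$ of $\tr(\Phi_I\Phi_I)^2$ has $h'_{ABCC}=60N^2\delta_{AB}$ and
$h_{ACDE}h'_{BCDE}=30N^2\kappa\,\delta_{AB}$, so the second term
contributes $-2\lambda I_2(10-60)\kappa^2$. Therefore
\begin{equation}
\Lambda\frac{dm_S^2}{d\Lambda}=-\frac{80}3\,\ell\kappa^2\,x\log2 .
\label{mrun}
\end{equation}
Finally, each massive scalar adds $\kappa p^2/(48\pi m_I)$ to the gluon
self-energy at small $p$~\cite{FKRS}, which gives
\begin{equation}
\kappa_M^3=\kappa^3\Big[1-\frac{12+\sqrt2}{32}\sqrt x+O(x)\Big].
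\label{kM}
\end{equation}

\bigskip

It remains to find $c(n)$. For $n=1$ the commutator potential vanishes,
and we can use~\cite{KLRS1,KLRS2}. There the four-loop vacuum energies of
the pure gauge theory and of the massive scalar were found to have the
poles $-d_A\ell^2\kappa^3\alpha/\epsilon$, with
$\alpha_G=\frac{43}{96}-\frac{157}{6144}\pi^2$ and
$\alpha_M=\frac{43}{32}-\frac{491}{6144}\pi^2$ respectively. In our
notation $c(0)=8\alpha_G$ and $c(1)=8(\alpha_G+\alpha_M)$, that is,
\begin{equation}
c(0)=\frac{43}{12}-\frac{157\pi^2}{768},\qquad
c(1)=\frac{43}3-\frac{27\pi^2}{32}.
\label{c01}
\end{equation}

To count powers of $n$, write the potential as $\frac14g_E^2MKM$, with
$M^{ab}=\phi_I^a\phi_I^b$ and $K_{ac,bd}=f^{abe}f^{cde}$. On antisymmetric
tensors $K$ is $N/2$ times the projector on the adjoint. On symmetric
tensors
\begin{equation}
\Tr K^2=\tfrac34N^2d_A,\qquad \Tr K^3=\tfrac18N^3d_A .
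\end{equation}
We replace the potential by $\frac12\sigma^{ab}M^{ab}$, where $\sigma$ is
a symmetric auxiliary field with propagator $-2g_E^2K$. Each scalar loop is
then a vertex $\Gamma_k$ with $k$ gluon or $\sigma$ legs, and it carries
one factor of $n$. A four-loop diagram of order $n^j$ has $4-j$ loops in
terms of these vertices. We set the masses to zero, so the tadpole
$\Gamma_1$ vanishes and there is no diagram with $j=4$. Hence
\begin{equation}
c(n)=c_0+c_1n+c_2n^2+c_3n^3 .
\end{equation}

The massless diagrams need an infrared regulator. A subdiagram with $l$
loops and $e$ legs has degree of divergence $4-l-e$, and one-loop integrals
have no poles at $d=3$. Ultraviolet subdivergences thus come only from
two-loop self-energies at zero momentum. By the same counting, infrared
subdivergences are logarithmic only in the two-loop expectation values
$\av{\phi^2}$ and $\av{A^2}$, each of which is a line with a one-loop
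insertion. We therefore restrict the momentum through every one-loop
self-energy insertion to $p>1$. In diagrams with no insertion we restrict
one gluon or $\sigma$ momentum. The self-energy poles then multiply the
same regulated expectation values in all diagrams. These poles add up to
zero, by~(\ref{RGm}) and~(\ref{hh}) for the scalars and by gauge invariance
for the gluons. No subtraction is needed, and the pole of the sum
is~(\ref{cdef}).

We use Landau gauge, with transverse projector $P_{ij}$. With
$r=|{\bf p}+{\bf q}|$, define
\begin{equation}
B(p)=\int_q\frac1{q^2r^2}=\frac{1+O(\epsilon)}{8\,p^{1+2\epsilon}},\qquad
L=\int_{p>1}\frac{B(p)}{p^2}=\frac{\ell}{4\epsilon}+O(1).
\end{equation}
Up to finite terms, $\ell L=2\omega$ and $\epsilon L^2=\omega/2$. The
one-loop correction to the scalar propagator is $(d-1)\kappa B/p^2$. The
correction to the gluon propagator from $\Gamma_2$ is
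$\delta D_{ij}=-n\kappa BP_{ij}/[2(d-1)p^2]$. At order $n$, therefore,
\begin{equation}
\av{\phi^2}=nd_A(d-1)\kappa L,\qquad \av{A^2}=-\tfrac12nd_A\kappa L .
\label{cond}
\end{equation}

We evaluate two-loop self-energies at $p=1$, where $B^2=\pi^2\ell/4$. Since
they scale with an extra $p^{-4\epsilon}$, the last integration against
$B(p)/p^2$ multiplies them by exactly $L/2$. The integrals
$s_k=\int_qq^{2k}B(q)/r^2$ and $s_k'=\int_qq^{2k}B(q)/r^4$ are products of
gamma functions. Up to $O(\epsilon)$,
\begin{align}
&s_0=3s_1=L+\ell,\qquad s_{-1}=-L+\ell,\qquad
s_{-2}=-\tfrac13L-\tfrac19\ell,\nonumber\\
&s_0'=-\tfrac12\ell,\qquad s'_{\pm1}=\pm L-\tfrac12\ell,\qquad
s'_{\pm2}=\pm\big(2L+\tfrac23\ell\big)-\tfrac12\ell .
\label{stable}
\end{align}
Let $D_1,\ldots,D_5$ stand for $k^2$, $l^2$, $(k+p)^2$, $(l+p)^2$ and
$(k-l)^2$. The triangle rule~\cite{CT} gives
\begin{equation}
F\equiv\int_{kl}\frac1{D_1\cdots D_5}
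=\frac{2\,[(d-3)B^2+s'_{-1}]}{4-d}=-2L .
\end{equation}

At order $n^3$ there are two diagrams, the $\sigma$ ring and the gluon ring
with three insertions. Including gluon and ghost loops, the one-loop gluon
self-energy is $\kappa p\,(2n-11)/64$~\cite{JT}. Since
$\int_{p>1}B^3=\pi^2\omega/4$, the two rings give
\begin{equation}
d_A\kappa^3\Big[\frac{n^3}{192}+\frac{(2n-11)^3}{6144}\Big]\pi^2\omega ,
\qquad\mbox{so that}\qquad c_3=-\frac{5\pi^2}{768}.
\label{rings}
\end{equation}

\bigskip

At order $n^2$ the diagrams are the figure-eight, the dumbbell and the
sunset, with two scalar loops distributed over their vertices and lines.
They form seven groups, whose poles we denote by $n^2d_A\kappa^3E_i$.

{\em 1. Two insertions of $\Gamma_2$ on the same line.} This is the $n^2$
term of~(\ref{rings}):
\begin{equation}
E_1=-\frac{11\pi^2}{512}\,\omega .
\end{equation}

{\em 2. Two expectation values joined by a quartic vertex.} These are the
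$\sigma$ dumbbell, the seagull and the four-gluon figure-eight. Their sum
is
\[
\frac{\kappa}{4d_A}\Big[\av{\phi^2}^2+2\av{\phi^2}\av{A^2}
+\frac{d-1}{d}\av{A^2}^2\Big],
\]
so by~(\ref{cond})
\begin{equation}
E_2=\Big[\frac{(d-1)^2}4-\frac{d-1}4+\frac{d-1}{16d}\Big]L^2
=\frac{13}{24}L^2-\frac{109}{144}\,\omega .
\end{equation}

{\em 3. The figure-eight with vertex $\Gamma_4$ and an insertion on a
$\sigma$ line.} This equals $-\frac12n^2g_E^6\int_pB\,\Tr(K^2\delta B)$,
where $g_E^2\delta B$ is the two-loop correction to the scalar bubble.
Gluon exchange across the bubble supplies the factor
\begin{equation}
X=\frac{D_1+D_2+D_3+D_4-D_5-2}{D_5}-\frac{(D_1-D_2)(D_3-D_4)}{D_5^2}.
\end{equation}
The scalar self-energy, gluon exchange and $\sigma$ exchange give, in this
order,
\begin{align}
\delta B&=2(d-1)Ns_{-1}+K\,(4s_{-1}-B^2-2F+2s_0')+KB^2\nonumber\\
&=2(d-1)Ns_{-1}+3\ell K .
\end{align}
The cutoff on the inner insertion adds to $s_{-1}$ a term $L$ that lacks
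the factor $p^{-4\epsilon}$, plus terms that fall off at large $p$. Thus
\begin{equation}
E_3=-\tfrac34(d-1)\big(\tfrac12Ls_{-1}+L^2\big)-\tfrac3{16}\omega
=-\frac34L^2-\frac{21}{16}\,\omega .
\end{equation}

{\em 4. The same diagram with the insertion on a gluon line,} without the
seagull term counted in $E_2$. This equals
$\frac12d_A\int_p\delta D_{ij}\Pi_{ij}$, where $\Pi_{ij}$ is the scalar loop
with one internal gluon. Exchange of $\sigma$ gives zero here. Let $k_\perp$
be the component of $k$ normal to $p$, so that
\[
4k_\perp\!\cdot l_\perp=D_1+D_2+D_3+D_4-2D_5-1-(D_3-D_1)(D_4-D_2).
\]
We need
\begin{align}
U&\equiv\int_k\frac{4k_\perp^2B(k)}{D_1D_3}=2s_0-s_1-s_{-1}
=\tfrac83L+\tfrac23\ell,\nonumber\\
F_\perp&\equiv\int_{kl}\frac{4k_\perp\!\cdot l_\perp}{D_1\cdots D_5}
=4s_{-1}-2B^2-F+2s_0=\big(6-\tfrac12\pi^2\big)\ell .
\end{align}
Write $P_{ij}\Pi_{ij}=\frac12n\kappa^2\hat\Pi$. The contributions to
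$\hat\Pi$ and their color weights are
\[
\begin{array}{lcl}
\mbox{scalar self-energy}&1&-2(d-1)U\\[3pt]
\mbox{one seagull}&\frac34&2(d-1)U\\[3pt]
\mbox{two seagulls}&\frac34&
-4\int_qP_{ij}(p)P_{ij}(q)B(r)/q^2=-\frac83(d-1)s_0\\[3pt]
\mbox{exchange}&\frac12&
-\int_{kl}4k_\perp\!\cdot l_\perp X/(D_1\cdots D_4)=(d-4)U+2F_\perp .
\end{array}
\]
In the last line the first term of $X$ gives $2F_\perp-2U$, and the second
gives $2s_1'+\frac23(d-2)s_0=(d-2)U$. The weighted sum is
$\hat\Pi=-8L+(2-\frac12\pi^2)\ell$, and
\begin{equation}
E_4=-\frac{L\,\hat\Pi}{16(d-1)}=\frac14L^2+\frac{\pi^2}{32}\,\omega .
\end{equation}

The last three groups are sunsets. Their three momenta form a triangle with
sides $p,q,r$, perimeter $E=p+q+r$ and area $\Delta$. We put
$H=16\Delta^2$. With bare vertices and propagators the gluon sunset is
$-\frac1{12}d_A\kappa\int_{pq}v^2/(pqr)^2$, where the transverse
three-gluon vertex $v$ satisfies
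\begin{equation}
v^2=(d-1)H\Big(\frac1{p^2}+\frac1{q^2}+\frac1{r^2}\Big)
-\frac{H^2}{4p^2q^2r^2}.
\end{equation}

{\em 5. The gluon sunset with insertions on two different lines.} At $p=1$
we have $H=-(q^2-1)^2+2r^2(q^2+1)-r^4$. Let $W=s_1-s_0-s_{-1}+s_{-2}$, which
equals $-\frac{16}9\ell$. Then
\begin{align}
\int_q\frac{v^2B(q)}{q^2r^2}={}&(d-1)\big[2s_0+2s_{-1}-W
-s_1'+2s_0'-s_{-1}'\big]+W\nonumber\\
&-\tfrac14\big(s_2'-4s_1'+6s_0'-4s_{-1}'+s_{-2}'\big)=\tfrac{88}9\,\ell .
\end{align}
As $q\to0$ the angular average of $v^2$ tends to $4(d-1)^2/d$, so the
cutoff $q>1$ adds $4(d-1)^2L/d$. The prefactor is $-1/[16(d-1)^2]$, and
\begin{equation}
E_5=-\frac{L^2}{4d}-\frac{11}{72}\,\omega
=-\frac1{12}L^2-\frac{13}{72}\,\omega .
\end{equation}

For the other sunsets we need $\Gamma_3$ at $d=3$. Represent the loop
momentum by a point whose squared distances to the corners of the triangle
are the three inverse propagators. Let $z$ be its height above the plane
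of the triangle. Let $y_p,y_q,y_r$ be the inward distances of its
projection from the three sides. Denote the loop integral with numerator
${\cal O}$ by $[{\cal O}]$. The $y$'s are linear in the inverse
propagators, and $z^2$ is an inverse propagator minus a quadratic
polynomial in the $y$'s. Every $[{\cal O}]$ thus reduces to bubbles and to
the star-triangle integral $[1]=1/(8pqr)$. The results are
\begin{align}
&[y_p]=\frac{\Delta}{4pqrE},\qquad [z^2]=\frac1{16E},\qquad
[y_py_q]=\frac{1+\hat{\bf p}\cdot\hat{\bf q}}{32r}-\frac1{16E},\nonumber\\
&[z^2y_p]=\frac{\Delta(E+p)}{32pE^2},\qquad
[y_py_qy_r]=-\frac{\Delta(p^2+q^2+r^2)}{64pqrE}-\frac{\Delta}{32E^2}.
\end{align}
A gluon polarized normal to the plane couples to $2z$, and a transverse
gluon polarized in the plane couples to $2y$. So the $\sigma\sigma\sigma$
vertex is $[1]$ and the $\sigma\sigma A$ vertex is $2[y_p]$. Including the
seagull, the $\sigma AA$ vertex with $\sigma$ momentum $r$ has the two
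components
\begin{equation}
4[y_py_q]-\hat{\bf p}\cdot\hat{\bf q}\,B(r)
=-\big(4[z^2]-B(r)\big)=\frac{E-2r}{8rE}.
\end{equation}
The three-gluon vertex has four components, in which gluon $p$, gluon $q$,
gluon $r$ or all three are polarized in the plane. The scalar loop changes
$v$ into $v+\frac12n\kappa t$, where
\begin{align}
v&=4\Delta\Big(\frac1p,\ \frac1q,\ \frac1r,\
-\frac{p^2+q^2+r^2}{2pqr}\Big),\nonumber\\
t&=\frac1{16}\Big(\frac vE+w\Big),\qquad
w=\frac{4\Delta}{E^2}\,(1,1,1,-1).
\end{align}
In particular $v\cdot w=H/(2pqr)$ and $w^2=4H/E^4$.

To integrate over triangles we set $p=1$, $u=q+r$ and $\eta=q-r$. Then
$H=(u^2-1)(1-\eta^2)$ and $4qr=u^2-\eta^2$. With
$\theta={\rm artanh}(1/u)$,
\begin{align}
Y_1&\equiv\int_0^1\!\frac{v^2\,d\eta}{u^2-\eta^2}
=\frac{7u^6+u^4+5u^2+3}{2u^4}
-\frac{(u^2-1)(u^4-1)(7u^2+3)}{2u^5}\,\theta,\nonumber\\
Y_2&\equiv\int_0^1\!\frac{v\cdot w\,d\eta}{u^2-\eta^2}
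=\frac{u^2-1}{u^3}\big[(u^2+1)\theta-u\big].
\end{align}
The $u$ integrals below are elementary, apart from
$\int_1^\infty\theta\,du/u=\pi^2/8$.

{\em 6. The sunset with one bare vertex, one $\Gamma_3$ and one insertion.}
At $d=3$ and for a large cutoff $q_{\rm max}$,
\begin{equation}
\int_{q<q_{\rm max}}\frac{v\cdot t}{q^2r^2}
=\ell\int_1^{2q_{\rm max}}\!\!du\Big(\frac{Y_1}{u+1}+Y_2\Big)
=\ell\Big(\frac43\log q_{\rm max}+\frac{13}9+\frac{3\pi^2}{16}\Big).
\end{equation}
The logarithmic tail must be taken in $d$ dimensions. For $q\gg p$ we have
$v_{ijk}\to2q_{\perp i}P_{jk}(q)$, and the Ward identity gives
$t\to v\,\partial_{q^2}[q^2B(q)]/(d-1)$. The angular average of the
integrand is then $2(d-1)(d-2)B(q)/(dq^2)$. This replaces
$\frac43\ell\log q_{\rm max}$ by $\frac43L-\frac79\ell$, and
\begin{equation}
E_6=\frac{L}{16(d-1)}\Big[\frac43L
+\Big(\frac23+\frac{3\pi^2}{16}\Big)\ell\Big]
=\frac1{24}L^2+\Big(\frac1{16}+\frac{3\pi^2}{256}\Big)\omega .
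\end{equation}

{\em 7. The sunset with two $\Gamma_3$'s.} This has no subdivergence, so
its residue can be computed at $d=3$. It is a closed ladder of two scalar
loops and three rungs, with weight $-\frac1{12}$. A gluon rung has color
matrix $K$. A $\sigma$ rung has $K$ on symmetric tensors and $-3K$ on
antisymmetric ones. With $j$ rungs of type $\sigma$ the color trace is thus
$\frac18N^3d_A[1+(-3)^j]$. For a scale-invariant function ${\cal O}$, the
pole of $\int_{pq}{\cal O}/(pqr)^2$ is $32\,\omega\{{\cal O}\}$, where
\[
\{{\cal O}\}=\int_1^\infty du\int_0^1d\eta\,\frac{4\,{\cal O}}{u^2-\eta^2}.
\]
The terms with $j=3,2,1,0$ give
\begin{equation}
E_7=-\frac{\omega}{24}\Big\{-\frac{13}4+\frac{15}4\frac{H}{E^2p^2}
-\frac32\Big(1-\frac{2p}E\Big)^2+\frac1{16}\Big(\frac vE+w\Big)^2\Big\}.
\end{equation}
The integrals are
\begin{align}
\{1\}&=\tfrac12\pi^2,&\{v^2/E^2\}&=48-\tfrac{17}4\pi^2,\nonumber\\
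\{H/(Ep)^2\}&=6-\tfrac12\pi^2,&\{2v\cdot w/E\}&=12-\pi^2,\nonumber\\
\{(1-2p/E)^2\}&=\tfrac12\pi^2-4,&\{w^2\}&=20-2\pi^2,
\end{align}
and we find
\begin{equation}
E_7=\Big(-\frac{67}{48}+\frac{301\pi^2}{1536}\Big)\omega .
\end{equation}

The double poles cancel in $\sum E_i$, as they must:
$\frac{13}{24}-\frac34+\frac14-\frac1{12}+\frac1{24}=0$. What remains is
$-c_2\omega$, with
\begin{equation}
c_2=\frac{43}{12}-\frac{167\pi^2}{768}.
\end{equation}
Equations~(\ref{c01}) and~(\ref{rings}) now give
$c_1=\frac{43}6-\frac{319}{768}\pi^2$, and the polynomial is
\begin{equation}
c(n)=(n+1)^2\Big[\frac{43}{12}-\frac{(157+5n)\,\pi^2}{768}\Big].
\label{cn}
\end{equation}
Here $n+1$ is the number of physical polarizations. We did not impose the
factor $(n+1)^2$. It amounts to four relations between our coefficients and
those of~\cite{KLRS2}, two for the rational parts and two for the $\pi^2$
parts, and so it is strong evidence against an arithmetic error. For SYM,
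$c(7)=\frac{688}3-16\pi^2$.

\bigskip

The expansion should be written with one definition of $\lambda$ at all
orders, so we also assemble the constants at orders $\lambda^2$ and
$\lambda^{5/2}$. The three-loop diagrams of the full theory contribute
to $f(\lambda)$ the term~\cite{DST,ADST}
\begin{equation}
x^2\Big[\frac3{4\epsilon}+\frac92\log\frac{\Lambda}{4\pi T}
+\frac32\gamma_E+3\frac{\zeta'(-1)}{\zeta(-1)}+\frac{15}4-\log2\Big].
\label{hard}
\end{equation}
They contain all ten components of $A_M$, and so must~(\ref{fM2}). The sum
that multiplies the pole there is
\begin{equation}
m_E^2+(6+2\epsilon)m_S^2=8\lambda T^2\Big[1+2\epsilon\Big(1
+\log\frac{\Lambda}{4\pi T}+\frac{\zeta'(-1)}{\zeta(-1)}
-\frac{\log2}3\Big)\Big],
\label{trace}
\end{equation}
which is $64\lambda I_1$. Adding~(\ref{fM2}) and~(\ref{hard}) gives the
order $\lambda^2$.

At order $\lambda^{5/2}$ we need the three-loop diagrams of ESYM. They were
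evaluated for one scalar in~\cite{BN}, and for several scalars
in~\cite{TD}, where they were applied to the ${\cal N}=2$ theory. In units
of $d_A\kappa^2/(4\pi)^3$, the diagrams with a single flavor
give~\cite{BN}
\[
\Big(\frac{89}{24}+\frac{\pi^2}6-\frac{11}6\log2\Big)\sum_Im_I ,
\]
and the ring with two tadpoles gives
$-\sum_I(\sum_{J\ne I}m_J)^2/(8m_I)$. Let ${\cal J}_I$ and $B_I$ be the
massive tadpole and bubble. Three diagrams remain for each ordered pair
$I\ne J$. The first is the shift $\delta m_I^2=\kappa{\cal J}_J$ in the
gauge term of~(\ref{fM2}). The second is the basketball
$-\frac3{16}d_A\kappa^2\int B_IB_J$. The third is the gluon ring
$-\frac14(d-1)d_A\int\Pi_I\Pi_J/p^4$, with
$2(d-1)\Pi_I=\kappa[(p^2+4m_I^2)B_I+2(d-2){\cal J}_I]$. Set
$\Lambda=2(m_I+m_J)$ and $\rho=\log(1+m_J/m_I)$. Up to terms antisymmetric
in $I$ and $J$, they are
\begin{align}
&-m_I\Big(\frac1{4\epsilon}+\frac34\Big)-\Big(m_J+\frac{m_I}2\Big)\rho,
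\qquad m_I\Big(\frac3{16\epsilon}+\frac32\Big)+\frac38m_I\rho,\nonumber\\
&m_I\Big(\frac1{16\epsilon}+\frac13\Big)
+\Big(\frac{m_I}8-\frac{m_I^2}{12m_J}\Big)\rho .
\end{align}
The poles cancel, and with them the dependence on $\Lambda$. For
$m_E=\sqrt2\,m_S$, all the three-loop diagrams add up to $m_S$ times
\begin{equation}
41+\frac{11\sqrt2}{24}+\frac{6+\sqrt2}6\pi^2
-\Big(40+\frac{11\sqrt2}6\Big)\log2
-\Big(7+\frac{25\sqrt2}4\Big)\log(1+\sqrt2).
\end{equation}
This enters $f(\lambda)$ with the factor $-\frac3{32}x^{5/2}$. Inserting the
masses~(\ref{params}) in the one-loop term of~(\ref{fM2}) adds
$(\frac92-\sqrt2)\,x^{5/2}\log2$.

\bigskip

We can now evaluate~(\ref{logs}). Up to constants, both logarithms equal
$-\frac12\log x$. From~(\ref{params}),
$\kappa\sum m_I^2=8\lambda^2T^3(1-\frac1{12}x\log2)$. The coefficient of
$x^3\log x$ in $f(\lambda)$ is therefore
$-\frac18\log2-\frac3{256}[c(7)+c(0)]$. That of $x^{7/2}\log x$ comes
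from~(\ref{mrun}) and~(\ref{kM}). Our final result is
\begin{align}
f(\lambda)={}&1-\frac32x+(3+\sqrt2)\,x^{3/2}
+\Big(a_4+\frac32\log x\Big)x^2+a_5\,x^{5/2}\nonumber\\
&+\big(a_6+a_6'\log x\big)x^3+a_7'\,x^{7/2}\log x+O(x^{7/2}),
\label{result}
\end{align}
where the new coefficients are
\begin{align}
a_6'&=-\frac{2795}{1024}+\frac{12445\,\pi^2}{65536}-\frac{\log2}8
\simeq-0.942,\\
a_7'&=-\frac{15}4\log2+\frac{12+\sqrt2}{32768}
\Big(43-\frac{157\pi^2}{64}\Big)\simeq-2.592,
\end{align}
and the lower-order constants are
\begin{align}
a_4={}&-\frac{45}{16}-\frac{9\sqrt2}8+\frac32\gamma_E
+\frac32\frac{\zeta'(-1)}{\zeta(-1)}-\frac{25}8\log2\simeq-2.726,\\
a_5={}&-\frac{123}{32}-\frac{11\sqrt2}{256}-\frac{6+\sqrt2}{64}\pi^2
+\Big(\frac{33}4-\frac{53\sqrt2}{64}\Big)\log2\nonumber\\
&+\frac{3(28+25\sqrt2)}{128}\log(1+\sqrt2)\simeq1.168 .
\end{align}
These four numbers hold for every $N$. The constant $a_6$ contains the
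non-perturbative vacuum energy of MSYM, and we have not determined it.

\bigskip

Equation~(\ref{result}) agrees with~\cite{FT,VKR,NT} through order
$\lambda^{3/2}$. It also agrees with~\cite{ADST,CKT} in every
transcendental term at orders $\lambda^2$ and $\lambda^{5/2}$. In
particular, the coefficients of $\log2$ and $\sqrt2\log2$ in $a_5$ confirm
separately the $\log2$ terms of $m_S^2$ and $m_E^2$ that enter $a_6'$.

The algebraic constants differ. In $a_4$, Refs.~\cite{ADST,CKT} have
$-\frac{21}8$ where we have $-\frac{45}{16}$, the value given
in~\cite{DST} before its erratum. One obtains $-\frac{21}8$ by dropping the
$2\epsilon$ scalars from~(\ref{trace}) while keeping them in~(\ref{hard}).
The need to include them was pointed out for the ${\cal N}=1,2$ theories
in~\cite{TD}.

Our $a_5$ exceeds that of~\cite{CKT} by $\frac3{32}(3+\sqrt2)$. We have not
traced this difference to a particular diagram. However,
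Ref.~\cite{CKT} quotes $a_5$ both in dimensional reduction and in ordinary
dimensional regularization, and the terms proportional to $\sqrt2$ in the
two results differ by $3\sqrt2/32$. A change of scheme can affect these
terms only through the gauge coupling in $m_E^3$. The two couplings differ
by a factor $1+x/48$~\cite{MV}, which gives $\sqrt2/32$. The two quoted
values therefore cannot both hold with the standard definitions of the
coupling.

\bigskip

With $a_6'$, every term of the weak-coupling expansion that is
parametrically larger than $\lambda^3$ is known. To obtain $a_6$ one needs
the finite parts of the four-loop diagrams of ESYM and of the full theory,
together with the vacuum energy of MSYM. The last of these is the same as
in hot Yang-Mills theory, where the order $g^6$ has just been completed for
$SU(3)$~\cite{g6}. The methods used there are a natural starting point for
the other two. Equation~(\ref{cn}) also applies directly to the pure
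${\cal N}=2$ theory, for which $n=3$.

\end{document}
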